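\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[margin=1.1in]{geometry}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\Lm{{\Lambda}}
\def\ga{{\gamma}}
\def\om{{\omega}}
\def\LS{{\mathcal{LS}}}
\def\ev{{\rm ev}}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Proof}{\par\medbreak\noindent{\it Proof: }}
\newcommand{\qed}{\nolinebreak\hfill$\Box$\par\medbreak}

\title{The Hopf action on the free loop space and closed geodesics\\
on odd-dimensional real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We give a short proof of the theorem of Xiao and Long on the mod $2$ equivariant homology of the two
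components of the free loop space of $\R P^{2n+1}$, including the collapse of both Leray-Serre spectral
sequences. The quotient of each component by the Hopf circle has cohomology only in even degrees, and this
reduces the theorem to computing $d_2$ on one class of degree one. We then derive the resonance identity for
non-contractible closed geodesics from classical Morse theory.}
\end{abstract}

\section{Introduction and the main results}

This paper concerns the $S^1$-equivariant topology of the free loop space of $M=\R P^{2n+1}$, $n\ge1$, and its
application to closed geodesics. Homology and cohomology have coefficients in $\Z_2$ unless stated otherwise.

The group $S^1=\R/\Z$ acts on $LM=C^0(S^1,M)$ by $(s\cdot\ga)(t)=\ga(t+s)$. Write $\pi_1(M)=\{e,g\}$. The
components of $LM$ are the space $L_eM$ of contractible loops and the space $L_gM$ of non-contractible ones.
For an $S^1$-space $X$, let $\LS(X)$ be the Leray-Serre spectral sequence of
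$$ X\to X\times_{S^1}ES^1\to BS^1, $$
and put
$$ \bar\beta_k(X)=\dim H_k^{S^1}(X),\qquad P^{S^1}(X)(t)=\sum_{k\ge0}\bar\beta_k(X)t^k,\qquad
   \bar B(X)=\lim_{q\to\infty}\frac1q\sum_{k=0}^q(-1)^k\bar\beta_k(X). $$

In 1989, Rademacher \cite{Rad1989} related averages of this kind to the mean indices of closed geodesics on
simply connected manifolds. For real projective spaces, Westerland computed the loop homology ring in 2005
\cite{West2005} and the series $P^{S^1}(LM)$ in 2007 \cite{West2007}, using Hochschild cohomology. In 2015,
Xiao and Long \cite{XL} separated the contributions of the two components and obtained Theorems \ref{T1} and
\ref{T2} below. They first bound $\bar\beta_k(L_gM)$ by Morse theory for a Katok metric. They then narrow the
Batalin-Vilkovisky structure of the loop homology down to four possibilities, and in each of them compare the
third pages with Westerland's series.

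The later work on the non-contractible component that we know of uses rational coefficients. In 2016, Taimanov
\cite{Tai} computed its equivariant cohomology for compact space forms by means of minimal models, and Liu and
Xiao \cite{LX} deduced a resonance identity on every $\R P^d$, $d\ge2$. In 2026, Duan, Liu and Wang \cite{DLW}
applied minimal models to general manifolds with fundamental group $\Z_2$. These computations do not give the
mod $2$ collapse statements. In fact, Theorem 3 of \cite{Tai} shows that over $\Q$ the spectral sequence of
$L_gM$ has a non-zero differential beyond the third page.

Our proof uses a second circle action on $LM$, the one induced by complex multiplication on
$S^{2n+1}\subset\C^{n+1}$. It rests on two observations.

(i) Each component of $LM$ is a circle bundle over a space whose cohomology lies in even degrees. Its
cohomology is generated over that of the base by one class $a$ of degree one (Section 3).

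(ii) The two circle actions commute, so all classes from the base are permanent cycles by parity. Only $d_2a$
remains, and it vanishes exactly when the loops of the component are contractible (Section 4).

The only tools are the textbook facts in Section 2.1. We need no string topology, Morse theory or minimal
models, and no previous computation of the homology of a free loop space.

\begin{theorem}\label{T1} {\rm (Theorem 1.1 of \cite{XL})}
Let $M=\R P^{2n+1}$ with $n\ge1$. Then $\LS(L_eM)$ collapses at its second page, $\LS(L_gM)$ collapses at its
third page, and
\begin{equation}\label{main}
P^{S^1}(L_gM)(t)=\frac{1-t^{2n+2}}{(1-t^{2n})(1-t^2)},\qquad \bar B(L_gM)=\frac{n+1}{2n}.
\end{equation}
\end{theorem}

For the application, let $F$ be a Finsler metric on $M$. Let $\Lm_g$ be the Hilbert manifold of
non-contractible $H^1$-loops, which has the same equivariant homology as $L_gM$. The non-contractible closed
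geodesics are the critical points on $\Lm_g$ of
$$ E(\ga)=\frac12\int_0^1F(\ga,\dot\ga)^2\,dt. $$
Write $\psi^m(\ga)=\ga^m$ for the iterate $t\mapsto\ga(mt)$. A closed geodesic is {\it prime} if it is not an
iterate with $m\ge2$, and two prime ones are {\it distinct} if their $S^1$-orbits differ. Every closed geodesic
$c\in\Lm_g$ is an odd iterate of a prime one in $\Lm_g$, so its isotropy group $\Gamma_c\subset S^1$ has odd
order.

Let $i(c)$, $\nu(c)$ and $\hat i(c)=\lim i(c^m)/m$ be the index, nullity and mean index of $c$. Assume that all
critical orbits in $\Lm_g$ are isolated. Put $\Lm_g(c)=\{\ga\in\Lm_g\mid E(\ga)<E(c)\}$, let $N_c$ be a local
characteristic manifold at $c$, and put $N_c^-=N_c\cap\Lm_g(c)$.

\begin{definition}\label{D1}
The type numbers and the analytical period of a closed geodesic $c\in\Lm_g$ are
$$ k_l(c)=\dim H_l(N_c^-\cup\{c\},N_c^-)^{\Gamma_c},\qquad
   n_c=\min\Big\{j\in\{2,4,\dots\}\ \Big|\ \nu(c^j)=\max_{m\ge1}\nu(c^m)\Big\}. $$
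A prime $c$ is homologically visible if $k_l(c^m)\ne0$ for some $l$ and some odd $m$. Its mean Euler number is
$$ \hat\chi(c)=\frac1{n_c}\sum_{m=1}^{n_c/2}\sum_{l=0}^{4n}(-1)^{l+i(c)}k_l(c^{2m-1}). $$
\end{definition}

\begin{theorem}\label{T2} {\rm (cf. Theorem 1.2 of \cite{XL})}
Assume that $(\R P^{2n+1},F)$ has only finitely many distinct non-contractible prime closed geodesics, and let
$c_1,\dots,c_r$ be the homologically visible ones. Then $\hat i(c_j)>0$ for every $j$, and
\begin{equation}\label{res}
\sum_{j=1}^r\frac{\hat\chi(c_j)}{\hat i(c_j)}=\bar B(L_gM)=\frac{n+1}{2n}.
\end{equation}
\end{theorem}

\begin{remark}
{\rm (i) In \cite{XL} the set of all prime closed geodesics is assumed finite. The weaker hypothesis above is
due to Liu and Xiao \cite{LX}, for rational coefficients.

(ii) Definition \ref{D1} differs from the wording of \cite{XL} in two places. There $k_l$ is written without
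invariants, but is identified with the dimension of a critical module. This identification requires the
invariants, and they are written out in \cite{LX}. Also, visibility is defined in \cite{XL} by the critical
module of $c$ alone, but is used in the sense that no odd iterate of an omitted geodesic contributes to the
Morse numbers. In both places we adopt the meaning that the proof in \cite{XL} uses.

(iii) The main simplification is in Theorem \ref{T1}. The passage to Theorem \ref{T2} follows Bangert and
Klingenberg \cite{BK} and Rademacher \cite{Rad1989}, as it does in \cite{XL}. We prove the part of \cite{BK}
that is needed.}
\end{remark}

\section{Preliminaries}

We list the standard results used below. Section 2.2 is needed only for Theorem \ref{T2}.

\subsection{Leray-Serre spectral sequence}

See \cite{Ha} and \cite{Mc} for the following facts. We call a space {\it even} if its cohomology is
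finite-dimensional in each degree and zero in odd degrees.

{\bf (S1)} The spaces $BS^1$, $\C P^n$ and $\Omega S^{2n+1}$ are even. We have $H^*(BS^1)=\Z_2[u]$ with
$|u|=2$, and the Poincar\'e series of the other two are $(1-t^{2n+2})/(1-t^2)$ and $1/(1-t^{2n})$.

{\bf (S2)} If a fibration has a simply connected even base and an even fibre, then all differentials of its
spectral sequence vanish, since they change the total degree by one. The total space is then even, and its
Poincar\'e series is the product of those of the base and the fibre.

{\bf (S3)} (Leray-Hirsch) Let $\pi:X\to Y$ be a circle bundle, and let $a\in H^1(X)$ be non-zero on every
fibre. Then $H^*(X)$ is a free $H^*(Y)$-module with basis $1,a$.

{\bf (S4)} For a path-connected $S^1$-space $X$, the cohomology form of $\LS(X)$ has
$E_2=\Z_2[u]\otimes H^*(X)$. Its differentials $d_r$ are derivations of bidegree $(r,1-r)$, and $d_ru=0$. An
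equivariant map $f$ induces a morphism of spectral sequences equal to $1\otimes f^*$ on $E_2$. The cohomology
form is dual to the homology form, so the two collapse at the same page. We work with cohomology.

\subsection{Morse theory of closed geodesics}

Assume the hypothesis of Theorem \ref{T2}, and let $c\in\Lm_g$ be a closed geodesic. Facts (M1)--(M3) are due
to Bott \cite{Bott} and Gromoll and Meyer \cite{GM1}, \cite{GM2}. For Finsler metrics see \cite{Rad1992},
Section 3 of \cite{BL}, and \cite{Lu}. For (M4) see \cite{Hin} and \cite{Rad1992}.

{\bf (M1)} Let $P_c\in{\rm Sp}(4n)$ be the linearized Poincar\'e map. Then
$$ i(c^m)=\sum_{\om^m=1}I_c(\om),\qquad \nu(c^m)=\sum_{\om^m=1}\dim_\C\ker(P_c-\om)\le4n. $$
Here $I_c$ is a lower semicontinuous function from the unit circle to the non-negative integers. It is locally
constant off the spectrum of $P_c$, and $I_c(\bar\om)=I_c(\om)$. Consequently
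\begin{equation}\label{index}
i(c^m)=m\,\hat i(c)+O(1),\qquad i(c^m)\equiv i(c)\pmod 2\quad\text{for odd }m,
\end{equation}
and $\hat i(c)=0$ forces $i(c^m)=0$ for all $m$.

{\bf (M2)} Let $D_c$ be a small slice to the orbit at $c$, and put $D_c^-=D_c\cap\Lm_g(c)$. Then $N_c\subset D_c$
is a $\Gamma_c$-invariant disc of dimension $\nu(c)$, and there is a $\Gamma_c$-equivariant isomorphism
$$ H_l(N_c^-\cup\{c\},N_c^-)\cong H_{l+i(c)}(D_c^-\cup\{c\},D_c^-), $$
induced by the inclusion when $i(c)=0$. These groups are finite-dimensional, and vanish unless
$0\le l\le\nu(c)$.

{\bf (M3)} If $\nu(c^m)=\nu(c)$, then near $c^m$ the set $\psi^m(N_c)$ is a local characteristic manifold at
$c^m$.

{\bf (M4)} Put $\bar C_q(E,c)=H_q^{S^1}(\Lm_g(c)\cup S^1\cdot c,\Lm_g(c))$. Every sublevel set of $E$ in $\Lm_g$
contains finitely many critical orbits. The relative equivariant homology across a critical level is the direct
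sum of the modules $\bar C_*(E,c)$ of the orbits on that level. Let $M_q\le\infty$ be the sum of
$\dim\bar C_q(E,c)$ over all critical orbits in $\Lm_g$. Then
\begin{equation}\label{morse}
M_q=\bar\beta_q(L_gM)+Q_q+Q_{q-1},\qquad\text{with}\quad 0\le Q_q\le\infty,\quad Q_{-1}=0.
\end{equation}

We record two consequences. First, excision to the tube $S^1\times_{\Gamma_c}D_c$ identifies $\bar C_*(E,c)$
with $H_*^{\Gamma_c}(D_c^-\cup\{c\},D_c^-)$. As $|\Gamma_c|$ is odd, the transfer shows that the natural map
\begin{equation}\label{slice}
H_q(D_c^-\cup\{c\},D_c^-)^{\Gamma_c}\longrightarrow\bar C_q(E,c)
\end{equation}
is an isomorphism. Hence $\dim\bar C_q(E,c)=k_{q-i(c)}(c)$ by (M2).

Second, every root of unity $\om$ in the spectrum of $P_c$ satisfies $\om^{n_c}=1$. So $\nu(c^m)=\nu(c^j)$ for
$j=\gcd(m,n_c)$. Applying (M3) to $c^j$, and noting that $\psi^{m/j}$ intertwines the actions of the isotropy
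groups, we get $k_l(c^m)=k_l(c^j)$ for odd $m$. Therefore
\begin{equation}\label{period}
k_l(c^{m+n_c})=k_l(c^m)\qquad\text{for odd }m.
\end{equation}

\section{The Hopf action on the free loop space}

Regard $M$ as $S^{2n+1}/\{\pm1\}$, with $S^{2n+1}\subset\C^{n+1}$. The circle $K=U(1)/\{\pm1\}$ acts freely on
$M$ by scalar multiplication, giving a principal bundle $\rho:M\to\C P^n$. It acts on loops by
$(k\ga)(t)=k\,\ga(t)$. This action preserves each component of $LM$ and commutes with the action of $S^1$.

Fix $h\in\{e,g\}$ and put
$$ X=L_hM,\qquad Y=X/K. $$
Then $Y$ is an $S^1$-space, and the projection $\pi:X\to Y$ is $S^1$-equivariant. Let $\ev:X\to M$ be evaluation
at $t=0$, let $\alpha$ be the generator of $H^1(M)$, and put
$$ a=\ev^*\alpha\in H^1(X),\qquad R(t)=\frac{1-t^{2n+2}}{(1-t^{2n})(1-t^2)}. $$

\begin{lemma}\label{hopf}
The space $Y$ is even, with Poincar\'e series $R(t)$. Moreover, $H^*(X)$ is a free $H^*(Y)$-module with basis
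$1,a$.
\end{lemma}

\Proof Fix $z_0\in M$ and let $\Omega_h=\{\ga\in X\mid\ga(0)=z_0\}$. Lifting identifies $\Omega_h$ with a space
of paths in $S^{2n+1}$ with fixed end points, so $\Omega_h\simeq\Omega S^{2n+1}$.

On a small open set $V\subset\C P^n$, choose $A_v\in U(n+1)$ depending continuously on $v\in V$, with
$\rho(A_vz_0)=v$. The map
$$ K\times V\times\Omega_h\to(\rho\circ\ev)^{-1}(V),\qquad(k,v,\ga)\mapsto kA_v\ga, $$
is a $K$-equivariant homeomorphism, because the initial point $kA_vz_0$ determines $v$ and $k$ continuously.
Thus we have two fibre bundles
$$ K\to X\stackrel{\pi}{\to}Y,\qquad\qquad\Omega_h\to Y\to\C P^n. $$
The first assertion follows from (S1) and (S2), applied to the second bundle.

The map $\ev$ sends each fibre of $\pi$ homeomorphically onto a $K$-orbit in $M$. Such an orbit is a loop
$s\mapsto[e^{\pi\sqrt{-1}s}z]$, $0\le s\le1$. Its lift joins $z$ to $-z$, so it is non-contractible. Hence $a$ is
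non-zero on every fibre, and (S3) gives the second assertion. \qed

\section{Proof of Theorem \ref{T1}}

Keep the notation of Section 3, and put $\mathcal B=\pi^*H^*(Y)\cong H^*(Y)$. By Lemma \ref{hopf}, the second
page of $\LS(X)$ is
$$ E_2=\Z_2[u]\otimes(\mathcal B\oplus a\mathcal B). $$

{\bf Step 1.} {\it All differentials vanish on $\mathcal B$.}

Both $Y$ and $BS^1$ are even, so all differentials of $\LS(Y)$ are zero by (S2). The claim follows by naturality,
since $\pi$ is equivariant.

\medskip
{\bf Step 2.} {\it We have $d_2a=0$ if $h=e$, and $d_2a=u$ if $h=g$.}

Let $\theta$ generate $H^1(S^1)$. For $S^1$ acting on itself the Borel construction is contractible, so
$d_2\theta=u$ in $\LS(S^1)$. Take any $\ga\in X$. The orbit map $o:S^1\to X$, $o(s)=s\cdot\ga$, is equivariant,
and $\ev\circ o=\ga$. Hence $o^*a=\ga^*\alpha$, which is $0$ if $h=e$ and $\theta$ if $h=g$. Since $o^*$ is the
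identity on $E_2^{2,0}=\Z_2u$, we have $d_2a=d_2(o^*a)$, and the claim follows.

\medskip
{\bf Step 3.} {\it Conclusion.}

Let $h=e$. Then $d_2a=0$, and $d_ra=0$ for $r\ge3$ because $a$ has bidegree $(0,1)$. The algebra $E_2$ is
generated by $u$, $a$ and $\mathcal B$, on which all differentials vanish. So $E_2=E_\infty$.

Let $h=g$. For $b\in\mathcal B$ and $p\ge0$ we have
$$ d_2(u^pb)=0,\qquad d_2(u^pab)=u^{p+1}b. $$
So $E_3=\mathcal B$. It lies in a single column, hence $E_3=E_\infty$ and
$$ P^{S^1}(L_gM)(t)=R(t)=\frac1{1-t^2}+\frac{t^{2n}}{1-t^{2n}}. $$
Only even powers of $t$ occur, and the coefficients of the two summands have averages $1/2$ and $1/(2n)$. Thus
$\bar B(L_gM)=(n+1)/(2n)$. \qed

\begin{remark}
{\rm (i) The proof also gives $P^{S^1}(L_eM)(t)=R(t)(1+t)/(1-t^2)$. Adding the two components recovers
Westerland's formula \cite{West2007} for $P^{S^1}(L\R P^{2n+1})$, which is an input in \cite{XL}.

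(ii) Step 2 is the degree one case of the known description of $d_2$ by the action map (\cite{BO}, Proposition
3.3). Its counterpart for fundamental groups appears in Theorem 2 of \cite{Tai}, where orbits of unitary circle
actions also serve to represent homology classes. What we add is the passage to the quotient $Y$, which disposes
of every other differential.}
\end{remark}

\section{Proof of Theorem \ref{T2}}

Throughout this section we assume the hypothesis of Theorem \ref{T2}. The next two lemmas are versions of
Theorems 2 and 3 of Bangert and Klingenberg \cite{BK}; see also Section 8 of \cite{Lu} and Lemma 2.2 of
\cite{LX}. The idea of deforming the pieces of a long iterate separately is taken from \cite{BK}. We replace the
explicit homotopies by the K\"unneth formula.

\begin{lemma}\label{vanish}
Let $c\in\Lm_g$ be a closed geodesic, and let $\zeta\in H_p(N_c^-\cup\{c\},N_c^-)$ with $p\ge1$. Then
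$\psi^m_*\zeta=0$ in $H_p(\Lm_g,\Lm_g(c^m))$ for all large odd $m$.
\end{lemma}

\Proof Let $Z$ be the path component of $c$ in $N_c^-\cup\{c\}$. The other path components lie in $N_c^-$, so
$\zeta$ is represented by a chain in $Z$. If $Z=\{c\}$, then $\zeta=0$. Otherwise, for small $\delta>0$ the open
subset
$$ A=\{x\in Z\mid E(x)<E(c)-\delta\} $$
of $Z$ is non-empty and carries the boundary of this chain. So $\zeta$ comes from $H_p(Z,A)$, and $H_0(Z,A)=0$.
Let $k=p+1$, and let $W\subset Z^k$ consist of the tuples with at least one entry in $A$. The K\"unneth formula
gives $H_*(Z^k,W)=H_*(Z,A)^{\otimes k}$, and hence $H_p(Z^k,W)=0$. It therefore suffices to factor $\psi^m$
through the diagonal $(Z,A)\to(Z^k,W)$.

By excision we may take $N_c$ inside a small $H^1$-ball of the exponential chart at $c$ of an auxiliary
Riemannian metric. For $x=\exp_c\xi$ and $y=\exp_c\eta$ in $Z$, define the path
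$$ (x\#y)(t)=\exp_{c(t)}\big((1-t)\xi(t)+t\eta(t)\big),\qquad0\le t\le1. $$
It joins $x(0)$ to $y(0)$, its energy is at most a constant $C$ independent of $x$ and $y$, and $x\#x=x$.

For odd $m\ge k$, write $m=m_1+\dots+m_k$ with all $m_j\ge\lfloor m/k\rfloor$. Let $\Phi(x_1,\dots,x_k)$ be the
loop which, for $j=1,\dots,k$ in turn, runs $m_j-1$ times through $x_j$ and then once through $x_j\#x_{j+1}$.
Here $x_{k+1}=x_1$, and each of the $m$ pieces takes time $1/m$. The map $\Phi$ is continuous, and
$\Phi(x,\dots,x)=x^m$. It takes values in $\Lm_g$, because $Z^k$ is connected. On $W$ we have
$$ E\circ\Phi\le m\Big((m-k)E(c)-\big(\lfloor m/k\rfloor-1\big)\delta+kC\Big), $$
which is less than $m^2E(c)=E(c^m)$ for large $m$. So $\Phi$ maps $(Z^k,W)$ to $(\Lm_g,\Lm_g(c^m))$, and this is
the required factorization. \qed

\begin{lemma}\label{positive}
All Morse numbers $M_q$ are finite, and $\hat i(c_j)>0$ for $1\le j\le r$.
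\end{lemma}

\Proof By (M1) and (M2), the closed geodesics of positive mean index contribute a finite amount to each $M_q$,
and those of mean index zero contribute only for $q\le4n$. Suppose that some $M_q$ is infinite, and let $p$ be the
largest such $q$. Since $M_0\le1+M_1$ by (\ref{morse}), we have $p\ge1$. There is a closed geodesic $c\in\Lm_g$
with $\hat i(c)=0$ and $\bar C_p(E,c)\ne0$. All its iterates have index zero, and we can choose
$$ 0\ne\zeta\in H_p(N_c^-\cup\{c\},N_c^-)^{\Gamma_c}. $$

Let $m\equiv1\pmod{n_c}$ be large. Then $m$ is odd and $\nu(c^m)=\nu(c)$. By (M3), (M2) and (\ref{slice}), the
class $\psi^m_*\zeta$ has non-zero image in $\bar C_p(E,c^m)$. As $M_{p+1}$ is finite, no orbit above the level
$E(c^m)$ has a non-zero critical module in degree $p+1$. Hence $H^{S^1}_{p+1}(\Lm_g,\{E\le E(c^m)\})=0$ by (M4),
and the exact sequence of a triple shows that
$$ \bar C_p(E,c^m)\to H_p^{S^1}(\Lm_g,\Lm_g(c^m)) $$
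is injective. So $\psi^m_*\zeta$ has non-zero image in the last group. But by Lemma \ref{vanish} it is already
zero in $H_p(\Lm_g,\Lm_g(c^m))$, a contradiction. Thus every $M_q$ is finite.

Finally, choose $l$ and an odd $m$ with $k_l(c_j^m)\ne0$. If $\hat i(c_j)=0$, then by (\ref{period}) every iterate
$c_j^{m+sn_{c_j}}$, $s\ge0$, contributes to $M_l$. This is impossible because $M_l$ is finite. \qed

{\bf Proof of Theorem \ref{T2}.} It remains to prove (\ref{res}), which we do by the counting argument of
\cite{Rad1989}. Put $n_j=n_{c_j}$. By (\ref{slice}) and (\ref{period}),
$$ M_q=\sum_{j=1}^r\sum_{m=1}^{n_j/2}\sum_{l=0}^{4n}k_l(c_j^{2m-1})\cdot
        \#\big\{s\ge0\ \big|\ l+i(c_j^{2m-1+sn_j})=q\big\}. $$
Fix $j$, $m$ and $l$. By (\ref{index}), the degree $l+i(c_j^{2m-1+sn_j})$ equals $sn_j\hat i(c_j)+O(1)$ and has
the parity of $l+i(c_j)$. Since $\hat i(c_j)>0$, it takes each value a bounded number of times, and it is at most
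$N$ for $N/(n_j\hat i(c_j))+O(1)$ values of $s$. Hence the sequence $M_q$ is bounded, and
$$ \sum_{q=0}^N(-1)^qM_q=N\sum_{j=1}^r\frac{\hat\chi(c_j)}{\hat i(c_j)}+O(1). $$
On the other hand, (\ref{morse}) gives
$$ \sum_{q=0}^N(-1)^qM_q=\sum_{q=0}^N(-1)^q\bar\beta_q(L_gM)+(-1)^NQ_N,\qquad0\le Q_N\le M_N. $$
Dividing by $N$, letting $N\to\infty$ and using (\ref{main}), we obtain (\ref{res}). \qed

\begin{thebibliography}{99}

\bibitem{BK} V. Bangert and W. Klingenberg, Homology generated by iterated closed geodesics.
{\it Topology} 22 (1983), 379--388.

\bibitem{BL} V. Bangert and Y. Long, The existence of two closed geodesics on every Finsler 2-sphere.
{\it Math. Ann.} 346 (2010), 335--366.

\bibitem{BO} M. B\"okstedt and I. Ottosen, Homotopy orbits of free loop spaces.
{\it Fund. Math.} 162 (1999), 251--275.

\bibitem{Bott} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory.
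{\it Comm. Pure Appl. Math.} 9 (1956), 171--206.

\bibitem{DLW} H. Duan, H. Liu and W. Wang, The second closed geodesic on Finsler manifolds with $\Z_2$
fundamental group. arXiv:2610.25253 (2026).

\bibitem{GM1} D. Gromoll and W. Meyer, On differentiable functions with isolated critical points.
{\it Topology} 8 (1969), 361--369.

\bibitem{GM2} D. Gromoll and W. Meyer, Periodic geodesics on compact Riemannian manifolds.
{\it J. Differential Geom.} 3 (1969), 493--510.

\bibitem{Ha} A. Hatcher, {\it Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{Hin} N. Hingston, Equivariant Morse theory and closed geodesics.
{\it J. Differential Geom.} 19 (1984), 85--116.

\bibitem{LX} H. Liu and Y. Xiao, Resonance identity and multiplicity of non-contractible closed geodesics on
Finsler $\R P^n$. {\it Adv. Math.} 318 (2017), 158--190. arXiv:1607.02746.

\bibitem{Lu} G. Lu, Methods of infinite dimensional Morse theory for geodesics on Finsler manifolds.
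{\it Nonlinear Anal.} 113 (2015), 230--282. arXiv:1212.2078.

\bibitem{Mc} J. McCleary, {\it A User's Guide to Spectral Sequences}, 2nd ed. Cambridge University Press, 2001.

\bibitem{Rad1989} H.-B. Rademacher, On the average indices of closed geodesics.
{\it J. Differential Geom.} 29 (1989), 65--83.

\bibitem{Rad1992} H.-B. Rademacher, {\it Morse-Theorie und geschlossene Geod\"atische}.
Bonner Math. Schriften 229, 1992.

\bibitem{Tai} I. A. Taimanov, The spaces of non-contractible closed curves in compact space forms.
{\it Sb. Math.} 207 (2016). arXiv:1604.05237.

\bibitem{West2005} C. Westerland, Dyer-Lashof operations in the string topology of spheres and projective spaces.
{\it Math. Z.} 250 (2005), 711--727.

\bibitem{West2007} C. Westerland, String homology of spheres and projective spaces.
{\it Algebr. Geom. Topol.} 7 (2007), 309--325.

\bibitem{XL} Y. Xiao and Y. Long, Topological structure of non-contractible loop space and closed geodesics on
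real projective spaces with odd dimensions. {\it Adv. Math.} 279 (2015), 159--200. arXiv:1503.07006.

\end{thebibliography}

\end{document}
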